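\documentclass[12pt]{amsart}
\usepackage{times,amssymb}
\usepackage{hyperref}

\parskip=\smallskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Construction}[Thm]{Construction}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\ip}[2]{\left\langle{#1},{#2}\right\rangle}

\title[Free cumulants for depth two action]{A short proof of the quadratic relation for free cumulants on Fock spaces with depth two action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anshelevich and Mashburn showed that for field operators on a Fock space with depth two action, the kernel of the free cumulant generating function satisfies a quadratic equation. Their argument passes through Boolean cumulants and labeled noncrossing partitions. We give a direct proof, which consists in applying the field operator to a single vector, a geometric series in the tensor algebra. The only property of free cumulants we use is their functional equation. The same computation covers joint cumulants, and actions of any depth.
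\end{abstract}

\maketitle

\section{Introduction}

Creation and annihilation operators on the full Fock space are a basic source of examples in free probability, and they have been deformed in many ways. In several of these deformations, annihilation involves the second factor of a tensor as well as the first. This happens for the Brownian motions of Lenczewski and Sa{\l}apata \cite{LS08}, the free Meixner states of Anshelevich \cite{Ans07}, and the free Meixner processes of Bo{\.z}ejko and Lytvynov \cite{BL09,BL11}. Anshelevich and Mashburn \cite{AM21} found a framework containing all three, under the name of depth two action.

Their data are a unital $\ast$-algebra $\mc{B}$, a faithful positive functional $\phi$ on it, and linear maps $\gamma : \mc{B} \to \mc{B}$ and $\Lambda : \mc{B} \otimes \mc{B} \to \mc{B}$. From these they build operators $X(b)$, $b \in \mc{B}$, on the tensor algebra of $\mc{B}$. The free cumulants of these operators in the vacuum state are encoded by kernels $R'[u_1, \ldots, u_n]$, which are linear operators on $\mc{B}$. The central result on their distribution, Theorem~13 of \cite{AM21}, is that the formal series $R'(u) = 1 + R'[u] + R'[u,u] + \cdots$ satisfies
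\begin{equation}
\label{Eq:Intro}
R'(u) v = v + R'(u) \gamma\left[ u R'(u) u \right] v + R'(u) \Lambda(u \otimes v), \qquad u, v \in \mc{B}.
\end{equation}
Our purpose is to give a simpler proof of this theorem, in its full generality. The results of \cite{AM21} on Wick polynomials, norms, and traciality are not discussed here.

We first recall how such equations have been proved. In \cite{AM21}, moments are expanded over noncrossing partitions, and the Boolean cumulants are extracted from this expansion. The blocks are then labeled by $\gamma$ or $\phi$, and the free cumulants are obtained by induction, using two results of Belinschi and Nica \cite{BN08}. The resulting sum is rewritten in terms of interval partitions, and splitting off the last interval gives \eqref{Eq:Intro}. In \cite{Ans07}, the case $\mc{B} = \mf{C}^d$ is treated by a bijection between words in the operators and families of noncrossing partitions. In \cite{Ans08}, a quadratic equation in finitely many variables is derived without partitions, from the assumption that a family of free Sheffer polynomials is pseudo-orthogonal.

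Here we go in the opposite direction, and start from the solution $K$ of the equation. We form the series $\xi = K u$ and the vector
\[
E = \Omega + \xi + \xi \otimes \xi + \cdots.
\]
The equation for $K$ makes $E$ an eigenvector of $X(u)$, up to a multiple of $\Omega$. The eigenvalue is then forced to be $1$ plus the free cumulant generating function. When this is done with noncommuting indeterminates, it identifies $K$ with $R'$.

Both tools have a history. Computing an $R$-transform by means of a geometric vector in a Fock space is Haagerup's idea \cite{Haa97}; see Section~4 of \cite{Dyk06} for an operator-valued version. Such vectors also arise when the resolvent-type generating functions of \cite{Ans08,BL11,AM21} are applied to the vacuum. Lemma~\ref{Lemma:Eigenvector} below is a vector form of a known characterization of free cumulants, which underlies the free Appell polynomials of \cite{Ans04}, and we prove it by the substitution used for Lemma~4 of \cite{Ans08}. The contribution of this note is the observation that, with the right choice of $\xi$, these tools replace all of the combinatorics above.

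Section~\ref{Section:Construction} fixes the notation. Section~\ref{Section:Cumulants} contains the whole proof. In Section~\ref{Section:Examples} we specialize the computation to free Meixner states, and extend it to arbitrary depth.

\section{The construction}
\label{Section:Construction}

\begin{Construction}[\cite{AM21}]
\label{Construction:Main}
Let $\mc{B}$ be a unital $\ast$-algebra. Let $\phi : \mc{B} \to \mf{C}$, $\gamma : \mc{B} \to \mc{B}$ and $\Lambda : \mc{B} \otimes \mc{B} \to \mc{B}$ be linear maps, with $\phi$ faithful: $\phi[x^\ast x] = 0$ only for $x = 0$. All tensor products are algebraic. Put
\[
\mc{F} = \mf{C} \Omega \oplus \bigoplus_{n=1}^\infty \mc{B}^{\otimes n},
\]
with the convention $x \otimes \Omega = x$. For $b \in \mc{B}$, define operators on $\mc{F}$ by $a^0(b) \Omega = a^-(b) \Omega = 0$ and, for $x, y \in \mc{B}$ and $\zeta \in \mc{F}$,
\begin{align*}
a^+(b) \zeta & = b \otimes \zeta, \\
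a^0(b) (x \otimes \zeta) & = \Lambda(b \otimes x) \otimes \zeta, \\
a^-(b) x & = \phi[b x] \, \Omega, \\
a^-(b) (x \otimes y \otimes \zeta) & = \phi[b x] \, y \otimes \zeta + (\gamma[b x] y) \otimes \zeta.
\end{align*}
The field operators are $X(b) = a^+(b) + a^0(b) + a^-(b)$. We write $\ip{\zeta}{\Omega}$ for the coefficient of $\Omega$ in $\zeta$. The vacuum state is the functional $T \mapsto \ip{T \Omega}{\Omega}$.
\end{Construction}

In \cite{AM21}, the maps $\phi, \gamma, \Lambda$ also satisfy positivity and symmetry conditions, which provide $\mc{F}$ with a semi-definite inner product. The inner product with $\Omega$ is then the coefficient above, so the vacuum state is the same. We will not need these conditions.

\begin{Notation}
\label{Notation:Series}
We use formal power series in noncommuting indeterminates $\mb{z} = (z_1, \ldots, z_d)$, with coefficients in a vector space. The indeterminates commute with the coefficients. A multilinear map is applied to series by applying it to their coefficients, and multiplying the monomials in the order in which the arguments are written. For instance, if $U = \sum_i u_i z_i$ and $E$ is a series with coefficients in $\mc{F}$, then
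\[
U \otimes U = \sum_{i,j} (u_i \otimes u_j) z_i z_j, \qquad X(U) E = \sum_i z_i X(u_i) E.
\]
A multilinear identity remains true for series if its arguments occur in the same order in every term. In particular, the formulas in Construction~\ref{Construction:Main} hold when $b, x, y, \zeta$ are series.
\end{Notation}

\section{Moments and free cumulants}
\label{Section:Cumulants}

\paragraph{\textbf{Background.}}
The free cumulants $R[\cdot, \ldots, \cdot]$ of linear operators on $\mc{F}$ are determined by
\[
\ip{T_1 \cdots T_n \Omega}{\Omega} = \sum_{\pi \in \mathrm{NC}(n)} \ \prod_{\{i_1 < \cdots < i_k\} \in \pi} R[T_{i_1}, \ldots, T_{i_k}],
\]
where $\mathrm{NC}(n)$ is the set of noncrossing partitions of $[n] = \{1, \ldots, n\}$. For operators $X_1, \ldots, X_d$, the moment and free cumulant generating functions are
\begin{align*}
M(\mb{z}) & = 1 + \sum_{n \geq 1} \ \sum_{j : [n] \to [d]} \ip{X_{j(1)} \cdots X_{j(n)} \Omega}{\Omega} z_{j(1)} \cdots z_{j(n)}, \\
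R(\mb{z}) & = \sum_{n \geq 1} \ \sum_{j : [n] \to [d]} R[X_{j(1)}, \ldots, X_{j(n)}] \, z_{j(1)} \cdots z_{j(n)}.
\end{align*}
They satisfy the standard functional equation \cite[Corollary~16.16]{NS06}
\begin{equation}
\label{Eq:Functional}
M(\mb{z}) = 1 + R\bigl(z_1 M(\mb{z}), \ldots, z_d M(\mb{z})\bigr).
\end{equation}
Indeed, fix the block of $\pi$ containing $1$. Each of its elements is followed by a possibly empty gap, and summing over the noncrossing partitions of a gap gives the moment of that gap.

\begin{Lemma}
\label{Lemma:Eigenvector}
Let $C$ be a scalar series without constant term, and $E$ a series with coefficients in $\mc{F}$. If
\[
\sum_{i=1}^d z_i X_i E = (1 + C) E - \Omega \qquad \text{and} \qquad \ip{E}{\Omega} = 1,
\]
then $C = R(\mb{z})$.
\end{Lemma}

\begin{proof}
Put $w_i = z_i (1 + C)^{-1}$ and $G = (1 + C) E$. The first assumption reads $G = \Omega + \sum_i w_i X_i G$. The $w_i$ have no constant terms, so by iteration
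\[
G = \Omega + \sum_{n \geq 1} \ \sum_{j : [n] \to [d]} w_{j(1)} \cdots w_{j(n)} \, X_{j(1)} \cdots X_{j(n)} \Omega.
\]
Taking the coefficient of $\Omega$ gives $1 + C = M(\mb{w})$. Thus $w_i M(\mb{w}) = z_i$, and substituting $\mb{w}$ in \eqref{Eq:Functional} gives $1 + C = 1 + R(\mb{z})$.
\end{proof}

In what follows, an operator on $\mc{B}$ acts on the whole product to its right. So $u R'(u) u$ means $u \cdot (R'(u) u)$, and $R'(u) \gamma[x] v$ means $R'(u) (\gamma[x] v)$.

\begin{Thm}
\label{Thm:Main}
In the setting of Construction~\ref{Construction:Main}, the following hold.
\begin{enumerate}
\item[(a)]
For $n \geq 0$ and $u_1, \ldots, u_n \in \mc{B}$, there is a unique linear operator $R'[u_1, \ldots, u_n]$ on $\mc{B}$ such that for all $b, v \in \mc{B}$,
\[
R[X(b), X(u_1), \ldots, X(u_n), X(v)] = \phi\bigl[b \, R'[u_1, \ldots, u_n] v\bigr].
\]
For $n = 0$, it is the identity.
\item[(b)]
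For $u_1, \ldots, u_d \in \mc{B}$, let $U = \sum_i u_i z_i$ and
\[
R'(U) = 1 + \sum_{n \geq 1} \ \sum_{j : [n] \to [d]} R'[u_{j(1)}, \ldots, u_{j(n)}] \, z_{j(1)} \cdots z_{j(n)}.
\]
Then for all $v \in \mc{B}$,
\begin{equation}
\label{Eq:Main}
R'(U) v = v + R'(U) \gamma\left[ U R'(U) U \right] v + R'(U) \Lambda(U \otimes v).
\end{equation}
\end{enumerate}
\end{Thm}

For $d = 1$, \eqref{Eq:Main} is the identity \eqref{Eq:Intro}, with $z_1$ recording the degree in $u$. So this case is Theorem~13 of \cite{AM21}. Setting $z_1 = \cdots = z_d$ gives Corollary~15 of that paper.

\begin{proof}
Define operators $K[u_1, \ldots, u_n]$ on $\mc{B}$ by $K[\emptyset] = 1$ and, for $n \geq 1$,
\begin{equation}
\label{Eq:Recursion}
\begin{split}
K[u_1, \ldots, u_n] v & = K[u_1, \ldots, u_{n-1}] \Lambda(u_n \otimes v) \\
& \quad + \sum_{k=1}^{n-1} K[u_1, \ldots, u_{k-1}] \, \gamma\bigl[u_k K[u_{k+1}, \ldots, u_{n-1}] u_n\bigr] v.
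\end{split}
\end{equation}
Fix $u_1, \ldots, u_d$, and let $K$ be the series formed from these operators as in (b). Put
\[
\xi = K U, \qquad A v = \Lambda(U \otimes v) + \gamma[U \xi] v.
\]
The recursion \eqref{Eq:Recursion} says that $K = 1 + K A$, which is \eqref{Eq:Main} with $K$ in place of $R'(U)$. So it suffices to show that the operators $K[\cdots]$ are the ones described in (a).

Since $A$ has no constant term, $K = (1 - A)^{-1}$, and so also $K = 1 + A K$. Applying this to $U$ gives
\begin{equation}
\label{Eq:Xi}
\xi = U + \Lambda(U \otimes \xi) + \gamma[U \xi] \xi.
\end{equation}
The series $\xi$ has no constant term, so we may define
\[
E = \Omega + \xi + \xi \otimes \xi + \cdots, \qquad C = \phi[U \xi].
\]
Note that $E = \Omega + \xi \otimes E = \Omega + \xi + \xi \otimes \xi \otimes E$. By the definitions of the three operators,
\begin{align*}
a^+(U) E & = U \otimes E, \\
a^0(U) E & = \Lambda(U \otimes \xi) \otimes E, \\
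a^-(U) E & = C \Omega + C \, \xi \otimes E + (\gamma[U \xi] \xi) \otimes E = C E + (\gamma[U \xi] \xi) \otimes E.
\end{align*}
Adding these and using \eqref{Eq:Xi},
\[
X(U) E = C E + \xi \otimes E = (1 + C) E - \Omega.
\]
By Lemma~\ref{Lemma:Eigenvector}, the free cumulant generating function of $X(u_1), \ldots, X(u_d)$ is $C = \phi[U K U]$. For $d \geq 2$, the coefficient of $z_1 \cdots z_d$ in this identity is
\[
R[X(u_1), \ldots, X(u_d)] = \phi\bigl[u_1 K[u_2, \ldots, u_{d-1}] u_d\bigr].
\]
Since $d$ and the $u_i$ are arbitrary, the operators $K[\cdots]$ satisfy the formula in (a).

Finally, if $T$ is the difference of two operators satisfying that formula, then $\phi[b \, T v] = 0$ for all $b, v$. Taking $b = (T v)^\ast$ shows that $T = 0$.
\end{proof}

\begin{Remark}
The expansion of the kernel over interval partitions, Lemma~11 of \cite{AM21}, is now a consequence of the theorem: it is the coefficient of $z_1 \cdots z_d$ in $R'(U) = \sum_{k \geq 0} A^k$.

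The matricial form of \eqref{Eq:Intro}, described in the introduction to \cite{AM21}, also follows. Given an infinite sequence $(u_i)$ in $\mc{B}$, let $U$ be the matrix with entries $u_i$ in positions $(i, i+1)$, and $R'(U)$ the matrix with entries $R'[u_i, \ldots, u_{i+n-1}]$ in positions $(i, i+n)$, $n \geq 0$, all other entries being zero. Then \eqref{Eq:Main} holds, since its $(i, i+n)$ entry for $n \geq 1$ is \eqref{Eq:Recursion} for $u_i, \ldots, u_{i+n-1}$.
\end{Remark}

\section{Examples}
\label{Section:Examples}

Nothing in this section is needed for Theorem~\ref{Thm:Main}. The first example identifies $\xi$ in a familiar case, and the second shows why the equation is quadratic.

\begin{Example}
Let $\mc{B} = \mf{C}^d$ with minimal projections $e_1, \ldots, e_d$, and
\[
\phi[e_i] = 1, \qquad \gamma[e_i] = \sum_j C_{ij} e_j, \qquad \Lambda(e_i \otimes e_k) = \sum_j B_{ij}^k e_j.
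\]
Take $u_i = e_i$ and write $\xi = \sum_j e_j \xi_j$. Then $R(\mb{z}) = \phi[U \xi] = \sum_j z_j \xi_j$. So $\xi_j = D_j R$, where $D_j$ removes an initial $z_j$ from a monomial, and annihilates the monomials which do not begin with $z_j$. The $e_j$ component of \eqref{Eq:Xi} is
\[
\xi_j = z_j + \sum_{i,k} B_{ij}^k z_i \xi_k + \sum_i C_{ij} z_i \xi_i \xi_j.
\]
Applying $D_i$, we recover the equation for free Meixner states from \cite{Ans07,Ans08},
\[
D_i D_j R = \delta_{ij} + \sum_k B_{ij}^k D_k R + C_{ij} \, D_i R \, D_j R.
\]
\end{Example}

\begin{Example}
Let $T_k : \mc{B}^{\otimes (k+1)} \to \mc{B}$, $k \geq 0$, be any linear maps. Define $\ell(b) \Omega = 0$ and $\ell(b) (x \otimes \zeta) = \phi[b x] \zeta$. Let $t_k(b)$ vanish on tensors of length less than $k$, and otherwise put
\[
t_k(b) (x_1 \otimes \cdots \otimes x_k \otimes \zeta) = T_k(b \otimes x_1 \otimes \cdots \otimes x_k) \otimes \zeta.
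\]
Let $Y(b) = \ell(b) + \sum_k t_k(b)$. The equation
\[
\xi = \sum_{k \geq 0} T_k(U \otimes \xi^{\otimes k})
\]
has a unique solution without constant term, because the terms of degree $n$ on the right involve only terms of $\xi$ of degree less than $n$. With $E$ formed from $\xi$ as before,
\[
\ell(U) E = \phi[U \xi] E, \qquad t_k(U) E = T_k(U \otimes \xi^{\otimes k}) \otimes E.
\]
Hence $Y(U) E = (1 + \phi[U \xi]) E - \Omega$. By Lemma~\ref{Lemma:Eigenvector}, the free cumulant generating function of $Y(u_1), \ldots, Y(u_d)$ is $\phi[U \xi]$.

Thus an action of depth $m$, meaning that $T_k = 0$ for $k > m$, leads to an equation of degree at most $m$ for $\xi$. Construction~\ref{Construction:Main} is the case $m = 2$ with $T_0(b) = b$, $T_1 = \Lambda$, and $T_2(b \otimes x \otimes y) = \gamma[b x] y$.
\end{Example}

\end{document}
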